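\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remn}{Remark}
\newenvironment{pf}{\noindent{\it Proof}\rm.}{\hfill q.e.d.\par\medskip}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large UNIVERSAL EIGENVALUE RATIOS AND GAPS\\[.3em]
FOR THE GENERATORS OF L\'EVY PROCESSES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
{\narrower\small
The universal inequalities of Payne, P\'olya, and Weinberger are extended
from the Laplacian to the nonlocal operators $H=\Psi(-i\nabla)+V(x)$, where
$\Psi$ is the exponent of an arbitrary symmetric L\'evy process in $\bbr^d$
and $V\geq0$. The process is killed on leaving a bounded open set. No
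scaling, moment, monotonicity, or regularity assumption is made on the jumps.

It is shown that all consecutive eigenvalues satisfy
$$\lambda_{k+1}\leq 4\lambda_k .$$
The constant is the best possible for every $k$, so that one-dimensional
Brownian motion is extremal among all symmetric L\'evy processes. The same
bound holds for every symmetric random walk on $\bbz^d$. If the process is
isotropic and $d\geq3$, then the classical gap inequality
$$\lambda_{k+1}-\lambda_k\leq\frac{4}{dk}\sum_{j=1}^k\lambda_j$$
remains valid with its constant unchanged. These statements are
Theorem~\ref{thm3.1}, Corollary~\ref{cor2.2}, and Theorem~\ref{thm4.3}.
\par}

\section{Introduction}

Whatever the shape of a bounded domain in $\bbr^d$, the eigenvalues of its
Dirichlet Laplacian obey
\begin{equation}\label{ppw}
\Gamma_k:=\lambda_{k+1}-\lambda_k\leq\frac{4}{dk}\sum_{j=1}^k\lambda_j ,
\end{equation}
and in particular $\lambda_{k+1}/\lambda_k\leq 1+4/d$
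\cite{PPW56,Tho69,Ash02}. The question addressed here is whether such bounds
survive when Brownian motion is replaced by a general symmetric L\'evy
process, that is, when $-\Delta$ is replaced by
$$H=\Psi(-i\nabla)+V(x),$$
with
\begin{equation}\label{LK}
\Psi(\xi)=\xi\cdot A\xi+\int\left(1-\cos\xi\cdot h\right)\nu(dh).
\end{equation}
Here $A$ is a positive semidefinite matrix, and $\nu$ is a symmetric measure
on $\bbr^d\setminus\{0\}$ with $\int\min(1,|h|^2)\,\nu(dh)<\infty$
\cite{Sat99}. The class contains the fractional Laplacians and their
anisotropic versions, relativistic kinetic energies, mixed local and nonlocal
operators, and difference operators.

Universal bounds have been found for particular members of this class.
Harrell and Y{\i}ld{\i}r{\i}m Yolcu \cite{HaYo09} treated
$\sqrt{-\Delta+m^2}$ for $d\geq2$, and fractional powers were studied in
\cite{ChZe17}; see also \cite{BaKu06,Fra18}. For subordinate Brownian motions
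there are comparisons with the Laplacian, under assumptions on the domain
\cite{ChSo05,KwWs26}. Hua, Lin, and Su \cite{HLS17} considered the simple
random walk on $\bbz^d$ and obtained, among other bounds,
$\lambda_2\leq9\lambda_1$; walks on groups appear in \cite{HuYa20}. For a
special operator such as $\sqrt{-\Delta}$ the constants in these works can be
smaller than the ones below. It appears, however, that no bound valid for the
whole class \eqref{LK} has been known, even for $\lambda_2/\lambda_1$.

The difficulty lies in the long jumps. The usual commutator method
\cite{HaSt97,Har07,HaYo09} relies on comparing $\Delta\Psi$ and
$|\nabla\Psi|^2$ pointwise with functions of $\Psi$. Already for
$\Psi=1-\cos\xi\cdot h$, the first of these changes sign, and both are of
size $|h|^2$ although $\Psi\leq2$. The way around this will be to find
inequalities which are linear in $\nu$ and can be checked one jump at a time.

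The inequality for a single jump is proved in Section~2 and applied there to
random walks. Section~3 contains the optimal bound
$\lambda_{k+1}\leq4\lambda_k$ for all exponents \eqref{LK}. In Section~4,
commutators with the coordinate functions are combined with an uncertainty
principle for spherical means, to establish \eqref{ppw} for all isotropic
processes when $d\geq3$. The classical ratio $1+4/d$ thereby follows for
isotropic processes in every dimension except $d=2$. In the plane only the
constant $4$ is proved, and the classical value $3$ is left undecided.

\section*{Notation}
\begin{itemize}
\item[]
$\Omega\subset\bbr^d$ is a nonempty bounded open set, and
$0\leq V\in L^1_{\rm loc}(\Omega)$. Functions on $\Omega$ are real and are
extended by zero. The inner product and norm of $L^2$ are
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $\hat u$ is the unitary
Fourier transform.
\item[]
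$\delta_hu:=u(\cdot+h)-u$, and $M\in[0,\infty]$ is the total mass of $\nu$.
\item[]
The kinetic energy is
$$\cE(u):=\int\Psi|\hat u|^2d\xi
=\|A^{1/2}\nabla u\|^2+\frac12\int\|\delta_hu\|^2\,\nu(dh).$$
$H$ is the self-adjoint operator defined by the closure of
$Q(u):=\cE(u)+\int Vu^2$ from $C_c^\infty(\Omega)$. Its form domain is $\cD$.
\item[]
$\lambda_1\leq\lambda_2\leq\cdots$ are the min-max values of $H$. When the
spectrum is discrete, for instance if $\Psi(\xi)\to\infty$ as
$|\xi|\to\infty$, they are the eigenvalues, repeated according to
multiplicity.
\end{itemize}

Only the case $\Gamma_k>0$ needs to be considered. By the min-max principle
\cite[Theorem XIII.1]{ReSi78}, $\lambda_1,\dots,\lambda_k$ are then
eigenvalues, with orthonormal eigenfunctions $u_1,\dots,u_k$. If $P$ is the
orthogonal projection onto their span, then
\begin{equation}\label{minmax}
Q(\varphi)\geq\lambda_{k+1}\|\varphi\|^2
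\qquad\mbox{for }\varphi\in\cD,\ P\varphi=0 .
\end{equation}

Trial functions will be made by multiplying by bounded Lipschitz functions
$G$. Since
$|\delta_h(Gu)|\leq\|G\|_\infty|\delta_hu|+C\min(1,|h|)\,|u|$, there is a
bound $Q(Gu)\leq C'(Q(u)+\|u\|^2)$. By mollification, $\cD$ contains the
Lipschitz functions of compact support in $\Omega$. Hence $G$ acts
continuously on $\cD$. Expanding the squares gives the form of the second
commutator $\frac12[G,[H,G]]$:
\begin{equation}\label{second}
\begin{split}
C_G(u):={}&Q(Gu)-Q(G^2u,u)\\
={}&\int(\nabla G\cdot A\nabla G)\,u^2dx
+\frac12\iint(\delta_hG)^2(x)\,u(x)u(x+h)\,dx\,\nu(dh).
\end{split}
\end{equation}

There are two ways to meet the $k$ conditions $P\varphi=0$.

\begin{lemma}\label{lem1.1}
Suppose that $\Gamma_k>0$.
\begin{itemize}
\item[\rm a)] For every bounded Lipschitz function $G$,
$$\Gamma_k\sum_{j=1}^k\|(1-P)Gu_j\|^2\leq\sum_{j=1}^kC_G(u_j).$$
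\item[\rm b)] Let $G_a$ be a continuous path in $L^\infty(\Omega)$ joining
the constants $1$ and $-1$. Then there are $a$ and $w=Pw\neq0$ such that
$PG_aw=0$.
\end{itemize}
\end{lemma}

\begin{remn}
\rm Part a) is the argument of \cite{PPW56}, written with the
second-commutator identity as in \cite{HaSt97,Har07}. Part b) is a real
counterpart of the winding-number argument used by Huang, Song, Zhou, and Zou
\cite{HSZZ26} to find the optimal ratio for the planar Laplacian.
\end{remn}

\begin{pf}
Because $Q(G^2u_j,u_j)=\lambda_j\|Gu_j\|^2$, it follows from \eqref{minmax}
that
$$C_G(u_j)\geq\sum_{l=1}^k(\lambda_l-\lambda_j)\langle u_l,Gu_j\rangle^2
+(\lambda_{k+1}-\lambda_j)\|(1-P)Gu_j\|^2 .$$
The first term on the right cancels by antisymmetry when summed over
$j\leq k$, which proves a). For b), the symmetric matrix
$\langle u_l,G_au_j\rangle$ moves continuously from the identity to minus the
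identity, so its least eigenvalue vanishes for some $a$.
\end{pf}

\section{An energy inequality when there is a single jump}

Define
$$f(\theta):=\begin{cases}\sin\theta,&|\theta|\leq\pi/2,\\
\mbox{sgn}\,\theta,&|\theta|\geq\pi/2 .\end{cases}$$
Fix a continuous even function $\ell$ such that $\ell(t)=\sin^2t$ for
$0\leq t\leq\pi/3$, $\ell(t)=1$ for $t\geq1.1$, and
$\sin^2t\leq\ell(t)\leq1$ in between. Note that
$0\leq\ell(t)\leq\min(1,t^2)$.

\begin{prop}\label{prop2.1}
Let $\theta,t\in\bbr$, $\theta_j=\theta+jt$, and $s_j=f(\theta_j)$. Then for
every finitely supported real sequence $\{w_j\}_{j\in\bbz}$,
\begin{equation}\label{chain}
\sum_j(s_{j+1}w_{j+1}-s_jw_j)^2-4\ell(t)\sum_js_j^2w_j^2
\leq\sum_j(w_{j+1}-w_j)^2-\ell(t)\sum_jw_j^2 .
\end{equation}
\end{prop}

\begin{remn}
\rm Up to a factor, $f$ is the quotient of the first two eigenfunctions of an
interval, continued by constants as in \cite{AsBe92}. The limit $t\to0$ of
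\eqref{chain} is the one-dimensional form of an inequality for the Laplacian
due to Song and Zhang \cite{SoZh26}; see also \cite{LTZ26}. The point here is
that the same multiplier and the same factor $4$ serve for jumps of every
length.
\end{remn}

\begin{pf}
The case $t=0$ is trivial. Reversing the order of the sequence if necessary,
assume $t>0$. The right side of \eqref{chain} minus the left side is
$$R=\sum_jD_jw_j^2-2\sum_jb_jw_jw_{j+1},$$
where
$$D_j=2(1-s_j^2)+\ell\,(4s_j^2-1),\qquad b_j=1-s_js_{j+1}.$$
As $R$ is affine in $\ell$, it suffices to show that $R\geq0$ in two cases:
$$\mbox{(I)}\quad t\leq1.1,\ \ \ell=\sin^2t;\qquad\qquad
\mbox{(II)}\quad t\geq\pi/3,\ \ \ell=1 .$$

Shift the index so that $s_j=-1$ for $j\leq0$, $|\theta_j|<\pi/2$ for
$1\leq j\leq N$, and $s_j=1$ for $j>N$. Then $D_j=3\ell$ unless
$1\leq j\leq N$, and $b_j=0$ unless $0\leq j\leq N$. The value $N=0$ occurs
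only in (II), and then $R\geq3w_0^2+3w_1^2-4w_0w_1\geq0$. If $N\geq1$,
minimization over $w_0$ and $w_{N+1}$ gives
\begin{equation}\label{reduced}
R\geq\sum_{j=1}^ND_jw_j^2-2\sum_{j=1}^{N-1}b_jw_jw_{j+1}
-\frac{(1+s_1)^2}{3\ell}\,w_1^2-\frac{(1-s_N)^2}{3\ell}\,w_N^2 .
\end{equation}

\smallskip
{\it Case} (I). Here $N\geq2$. Let $\eta=1-\cos t\leq0.55$, so that
$\ell=\eta(2-\eta)$. For all $j$ put
$$c_j=\cos\theta_j,\qquad W_j=\cos(\theta_j/\sqrt2).$$
For $1\leq j\leq N$ we have $0.44\leq W_j\leq1$. The addition formulae give
$$D_j=c_{j-1}^2+c_{j+1}^2+\ell\quad(1\leq j\leq N),\qquad
b_j=c_jc_{j+1}+\eta\quad(1\leq j<N).$$
For $1\leq j<N$ it follows that
\begin{equation}\label{schur}
2b_jw_jw_{j+1}\leq\left(c_{j+1}^2+\eta\,\frac{W_{j+1}}{W_j}\right)w_j^2
+\left(c_j^2+\eta\,\frac{W_j}{W_{j+1}}\right)w_{j+1}^2 .
\end{equation}
By Taylor's formula,
$$2\cos(t/\sqrt2)\leq2-\frac{t^2}2+\frac{t^4}{48}
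\leq2-\frac{t^2}2+\frac{t^4}{24}-\frac{t^6}{720}\leq1+\cos t,$$
and therefore $\eta(W_{j-1}+W_{j+1})/W_j=2\eta\cos(t/\sqrt2)\leq\ell$.
When \eqref{schur} is inserted in \eqref{reduced}, the outcome is thus
$R\geq B_1w_1^2+B_Nw_N^2$, where
$$B_N=c_{N+1}^2+\eta\,\frac{W_{N+1}}{W_N}-\frac{(1-s_N)^2}{3\ell}$$
and $B_1$ is its mirror image.

Write $\theta_{N+1}=\pi/2+y$, with $0\leq y<t$. Then
$$c_{N+1}^2=\sin^2y\geq(0.8y)^2\geq1.1\,\eta y^2,\qquad
W_{N+1}\geq0.44-0.71y .$$
Moreover $1-s_N=1-\cos(t-y)\leq\eta$, so
$$\frac{(1-s_N)^2}{3\ell}\leq\frac{\eta}{3(2-\eta)}\leq0.23\,\eta .$$
Consequently
$$\frac{W_NB_N}{\eta}\geq0.44-0.71y+W_N\left(1.1y^2-0.23\right).$$
The right side is affine in $W_N$. At $W_N=1$ and $W_N=0.44$ it equals
$$0.21-0.71y+1.1y^2\qquad\mbox{and}\qquad0.3388-0.71y+0.484y^2,$$
and both quadratics have negative discriminant. Hence $B_N>0$. By reflection,
$B_1>0$.

\smallskip
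{\it Case} (II). Now $N\leq3$ and $D_j=1+2s_j^2$. If $N=1$, the right side of
\eqref{reduced} is $\frac13(1+4s_1^2)w_1^2\geq0$. For the other values of $N$
let
$$g(p):=1+2p^2-\frac{(1-p)^2}{3}=\frac{2+2p+5p^2}{3}.$$

If $N=2$, then $\theta_1<0<\theta_2$. The positive numbers $p=-s_1$ and
$q=s_2$ satisfy
$$2\geq\sigma:=p+q\geq\sin\min(t,\pi/2)>0.8 .$$
The form in \eqref{reduced} has diagonal entries $g(p),g(q)>0$ and
off-diagonal entry $-(1+pq)$. Since $pq\leq\sigma^2/4$, nine times its
determinant is
$$-5+4\sigma+10\sigma^2-(34-10\sigma)pq+16p^2q^2
\geq-5+4\sigma+\frac32\sigma^2+\frac52\sigma^3>0 .$$

If $N=3$, then $\pi/3\leq t<\pi/2$ and $|\theta_2|<\pi/6$. Put $s=s_2$,
$p=\sin(t-\theta_2)>0$, and $q=\sin(t+\theta_2)>0$. After minimizing over
$w_1$ and $w_3$, it remains to verify that
\begin{equation}\label{three}
\frac{(1+sp)^2}{g(p)}+\frac{(1-sq)^2}{g(q)}\leq1+2s^2 .
\end{equation}
We have $g(p)\geq8p/3$, because $5p^2-6p+2>0$, and likewise for $q$. Also,
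$$\frac1p+\frac1q=\frac{2\sin t\cos\theta_2}{\sin^2t-s^2}
\leq\frac{\sqrt3}{3/4-s^2}.$$
The left side of \eqref{three} is therefore at most
$$\frac38\left(\frac1p+\frac1q+s^2(p+q)\right)
\leq\frac{3\sqrt3}{8\,(3/4-s^2)}+\frac34s^2 .$$
Thus \eqref{three} follows from
$(1+\frac54z)(\frac34-z)\geq\frac{3\sqrt3}{8}$ for $0\leq z\leq\frac14$. This
holds since the product is concave in $z$, with the values $\frac34$ and
$\frac{21}{32}$ at the end points, whereas $\frac{3\sqrt3}{8}<0.65$.
\end{pf}

For $\kappa\in\bbr^d$ and $a\in\bbr$, set
\begin{equation}\label{GL}
G_a(x):=f(\kappa\cdot x-a),\qquad
L(\kappa):=\kappa\cdot A\kappa+\frac12\int\ell(\kappa\cdot h)\,\nu(dh).
\end{equation}
By dominated convergence $L$ is continuous, and $L(0)=0$. Apply
\eqref{chain} with $t=\kappa\cdot h$ on each progression $x+\bbz h$, and sum
or integrate over the progressions. This gives
\begin{equation}\label{onejump}
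\|\delta_h(G_aw)\|^2-4\ell(\kappa\cdot h)\|G_aw\|^2
\leq\|\delta_hw\|^2-\ell(\kappa\cdot h)\|w\|^2,
\end{equation}
both for finitely supported $w$ on $\bbz^d$, with $h\in\bbz^d$, and for
$w\in C_c^\infty(\bbr^d)$. A first consequence concerns random walks.

\begin{cor}\label{cor2.2}
Let $\nu$ be a finite symmetric measure on $\bbz^d\setminus\{0\}$, and let
$\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of
$$Hu(x)=\sum_h\nu(h)\left(u(x)-u(x+h)\right)$$
on a set of $n$ lattice points, with $u=0$ elsewhere. Then
$\lambda_{k+1}\leq4\lambda_k$ for $1\leq k<n$. The constant cannot be lowered.
\end{cor}

\begin{pf}
The form of $H$ is $Q(u)=\frac12\sum_h\nu(h)\|\delta_hu\|^2\leq2M\|u\|^2$.
If the claim fails, there is a number $\lambda$ with
$\lambda_k<\lambda<\lambda_{k+1}/4\leq M/2$. If the coordinates of
$e\in\bbr^d$ are rationally independent, then $L(re)\to M/2$ as $r\to\infty$
(here $A=0$). So $\kappa$ can be chosen with $L(\kappa)=\lambda$.

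Lemma~\ref{lem1.1}~b) applies equally on the lattice, and provides $a$ and
$w=Pw\neq0$ with $PG_aw=0$. Summation of \eqref{onejump} with the weights
$\frac12\nu(h)$ yields
$$Q(G_aw)-4\lambda\|G_aw\|^2\leq Q(w)-\lambda\|w\|^2<0,$$
which contradicts \eqref{minmax}.

For the simple random walk on $\{1,\dots,n\}\subset\bbz$,
$$\frac{\lambda_2}{\lambda_1}=4\cos^2\frac{\pi}{2n+2},$$
and this tends to $4$.
\end{pf}

\section{Bounds on eigenvalue ratios when the process is symmetric}

The same constant is obtained in the continuum, where a Gaussian part,
infinitely many small jumps, and a potential are all allowed.

\begin{thm}\label{thm3.1}
For every exponent $\Psi$ of the form \eqref{LK}, in every dimension, and for
every $k\geq1$,
\begin{equation}\label{four}
\lambda_{k+1}\leq4\lambda_k .
\end{equation}
For each $k$ there are examples with $d=1$ in which equality holds.
\end{thm}

\begin{remn}
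\rm The boundedness of $\Omega$ can be dispensed with. Since
$C_c^\infty(\Omega)$ is a form core, the min-max values for
$\Omega\cap\{|x|<r\}$ converge to those for $\Omega$ as $r\to\infty$. Thus
\eqref{four}, and likewise \eqref{gap} below, apply to operators with
confining potentials on all of $\bbr^d$.
\end{remn}

\begin{pf}
The first step is to show that for all $\kappa$, $a$, and $w\in\cD$,
\begin{equation}\label{energy}
Q(G_aw)-4L(\kappa)\|G_aw\|^2\leq Q(w)-L(\kappa)\|w\|^2 .
\end{equation}
By continuity it is enough to take $w\in C_c^\infty(\Omega)$. Write
$A=\sum_i\alpha_i\alpha_i^T$ with $\alpha_i\in\bbr^d$. In \eqref{onejump} put
$h=\varepsilon\alpha_i$, divide by $\varepsilon^2$, and let
$\varepsilon\to0$, to get
$$\|\alpha_i\cdot\nabla(G_aw)\|^2-4(\kappa\cdot\alpha_i)^2\|G_aw\|^2
\leq\|\alpha_i\cdot\nabla w\|^2-(\kappa\cdot\alpha_i)^2\|w\|^2 .$$
Sum on $i$, add the integral of \eqref{onejump} with respect to
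$\frac12\nu(dh)$, and use $VG_a^2\leq V$. The result is \eqref{energy}.

Now suppose that $\lambda_{k+1}>4\lambda_k$. We claim that for some $\kappa$,
\begin{equation}\label{scale}
\lambda_k<L(\kappa)<\lambda_{k+1}/4 .
\end{equation}
As $L$ is continuous and $L(0)=0\leq\lambda_k$, this amounts to
$\sup L>\lambda_k$. If $A\neq0$, then $L$ is unbounded. In any case, by
Fubini's theorem almost every unit vector $e$ satisfies
$\nu\{h:e\cdot h=0\}=0$, and Fatou's lemma along the ray $\kappa=re$ gives
$\sup L\geq M/2$. This settles the claim unless $A=0$ and $M<\infty$.

In that remaining case let $V_0=\mbox{ess\,inf}\,V\leq\lambda_1$. Given
$\varepsilon>0$, choose $r$ with $\nu\{|h|\leq r\}<\varepsilon$. Any $u$
supported in a ball of diameter $r$ satisfies
$$\cE(u)=M\|u\|^2-\int\langle u,u(\cdot+h)\rangle\,\nu(dh)
\leq(M+\varepsilon)\|u\|^2 .$$
Some open ball of this diameter contains $k+1$ Lebesgue points of $V$ in
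$\Omega$ at which $V<V_0+\varepsilon$. Sufficiently narrow bump functions at
these points span a space on which
$Q(u)\leq(M+V_0+2\varepsilon)\|u\|^2$. Hence
$4\lambda_k<\lambda_{k+1}\leq M+\lambda_k$, so that
$\lambda_k<M/3\leq\sup L$. This proves \eqref{scale}.

Since $\Omega$ is bounded, $G_a=\mp1$ on $\Omega$ when $\pm a$ is large.
Lemma~\ref{lem1.1}~b) furnishes $a$ and $w=Pw\neq0$ with $PG_aw=0$. For this
choice the right side of \eqref{energy} is at most
$(\lambda_k-L(\kappa))\|w\|^2<0$. The left side is nonnegative, by
\eqref{minmax} and \eqref{scale}. The contradiction establishes \eqref{four}.

For equality take $d=1$, $\Psi=\xi^2$, $V=0$, and let $\Omega$ consist of $k$
disjoint intervals of length $\pi$. Then $\lambda_k=1$ and $\lambda_{k+1}=4$.
\end{pf}

\section{Sum rules and eigenvalue gaps when the process is isotropic}

In this section $d\geq3$ and the process is isotropic: $A=a_0I$ with
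$a_0\geq0$, and $\nu$ is invariant under rotations. Assume that $\Gamma_k>0$.
The mean of a function of the momentum in the first $k$ eigenstates will be
written
$$\langle g\rangle_k:=\frac1k\sum_{j=1}^k\int g(\xi)\,|\hat u_j(\xi)|^2d\xi .$$
Let $c(r)$ be the average, over the sphere $|h|=r$, of the autocorrelation
$$\frac1k\sum_{j=1}^k\langle u_j,u_j(\cdot+h)\rangle
=\langle\cos\xi\cdot h\rangle_k .$$
The mean kinetic energy is then
\begin{equation}\label{kinetic}
T_k:=\frac1k\sum_{j=1}^k\cE(u_j)
=a_0\langle|\xi|^2\rangle_k+\int\left(1-c(|h|)\right)\nu(dh),
\end{equation}
the first term being absent if $a_0=0$.

For a subspace $S\subset\bbr^d$ with orthonormal basis $\{e_i\}$, define
$$F_S:=\frac1k\sum_i\sum_{j=1}^k\|(1-P)(e_i\cdot x)u_j\|^2,\qquad
F:=F_{\bbr^d}.$$
Thus $F_S$ is the trace over $S$ of a fixed quadratic form on $\bbr^d$. On
$\Omega$ each coordinate $x_i$ agrees with a bounded Lipschitz function, and
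may be used as $G$ in Lemma~\ref{lem1.1}~a). After summation on $i$,
formula \eqref{second} gives
\begin{equation}\label{sumrule}
\Gamma_kF\leq a_0d+\frac12\int|h|^2c(|h|)\,\nu(dh).
\end{equation}
The integral converges because $c(r)=0$ when $r$ exceeds the diameter of
$\Omega$.

A comparison of \eqref{sumrule} with \eqref{kinetic} shows that what is needed
is a bound on $r^2c(r)$ by $F(1-c(r))$. It will come from canonical
commutation, in the following form.

\begin{lemma}\label{lem4.1}
Let $v:\bbr^d\to S$ be smooth and bounded, with bounded derivatives, and let
${\rm div}_Sv=\sum_ie_i\cdot\partial_{e_i}v$. Then
$$\langle{\rm div}_Sv\rangle_k^2\leq4F_S\,\langle|v|^2\rangle_k .$$
\end{lemma}

\begin{pf}
The Fourier transform of $(1-P)(e_i\cdot x)u_j$ is
$$z_{ij}=\sqrt{-1}\,\partial_{e_i}\hat u_j-\sum_{l=1}^kX^i_{jl}\hat u_l,
\qquad X^i_{jl}=\langle u_l,(e_i\cdot x)u_j\rangle .$$
Since $X^i$ is real and symmetric,
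$\sum_{j,l}X^i_{jl}\overline{\hat u_j}\hat u_l$ is real at every point. Also
$\hat u_j\in H^1(\bbr^d)$, because $u_j$ has bounded support. Therefore
$$\mbox{Im}\sum_{i,j}\int(e_i\cdot v)\,\overline{\hat u_j}\,z_{ij}\,d\xi
=\frac12\sum_{i,j}\int(e_i\cdot v)\,\partial_{e_i}|\hat u_j|^2d\xi
=-\frac k2\langle{\rm div}_Sv\rangle_k .$$
The Cauchy-Schwarz inequality completes the proof.
\end{pf}

\begin{prop}\label{prop4.2}
For every $r>0$,
\begin{equation}\label{uncertainty}
r^2c(r)\leq\frac{8F}{d}\left(1-c(r)\right).
\end{equation}
\end{prop}

\begin{remn}
\rm As $r\to0$, \eqref{uncertainty} reduces to Heisenberg's inequality with
its sharp constant; see \eqref{heis}.
\end{remn}

\begin{pf}
Fix a three-dimensional subspace $S$. Let $\xi_S$ be the projection of $\xi$
onto $S$, and with $s=r|\xi_S|$ put
$$J=\frac{\sin s}{s},\qquad K=\frac{2(1-\cos s)}{s^2},\qquad
v=\frac{r^2}{2}\,K\,\xi_S .$$
This field is admissible in Lemma~\ref{lem4.1}, and
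$${\rm div}_Sv=r^2\left(J+\frac K2\right),\qquad |v|^2=r^2\left(K-J^2\right).$$
Write $\gamma=\langle J\rangle_k\leq1$ and
$\sigma=\langle K\rangle_k\geq0$. Since
$\langle J^2\rangle_k\geq\gamma^2$, the lemma gives
\begin{equation}\label{step}
r^2\left(\gamma+\frac\sigma2\right)^2\leq4F_S\left(\sigma-\gamma^2\right).
\end{equation}

Next, $K\leq(1+J)/2$ pointwise. To see this, note that
$s-3\sin s/(2+\cos s)$ vanishes at $0$ and has the derivative
$(1-\cos s)^2/(2+\cos s)^2$. Hence $2s+s\cos s-3\sin s\geq0$ for $s\geq0$, and
one integration gives $s^2+s\sin s\geq4(1-\cos s)$, as asserted.

It follows that $\tau:=(1+\gamma)/2-\sigma\geq0$. Substituting for $\sigma$
and expanding,
$$2(1-\gamma)\left(\gamma+\frac\sigma2\right)^2
-3\gamma\left(\sigma-\gamma^2\right)
=\frac18(1-\gamma)(1-\gamma-2\tau)^2+3\gamma^2\tau\geq0 .$$
If $\gamma>0$, this and \eqref{step} imply $3r^2\gamma\leq8F_S(1-\gamma)$,
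that is,
\begin{equation}\label{concave}
\gamma\leq\frac{F_S}{F_S+3r^2/8}.
\end{equation}
If $\gamma\leq0$, then \eqref{concave} is obvious.

Finally, average over all $S$ with respect to the rotation-invariant
probability measure. The function $J$ is the mean of $\cos\xi\cdot h$ over the
sphere of radius $r$ in $S$, so the average of $\gamma$ is $c(r)$. The average
of $F_S$ is $3F/d$. As the right side of \eqref{concave} is concave in $F_S$,
Jensen's inequality gives
$$c(r)\leq\frac{F}{F+dr^2/8},$$
which is \eqref{uncertainty}.
\end{pf}

The inequality of Payne, P\'olya, and Weinberger now follows by integration
over the jumps.

\begin{thm}\label{thm4.3}
Let $\Psi$ be the exponent of an isotropic L\'evy process in $\bbr^d$,
$d\geq3$. Then for every $k\geq1$,
\begin{equation}\label{gap}
\lambda_{k+1}-\lambda_k\leq\frac{4}{dk}\sum_{j=1}^k\lambda_j .
\end{equation}
More precisely, whenever $\Gamma_k>0$,
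\begin{equation}\label{gapT}
\Gamma_k\leq\frac4d\,T_k ,
\end{equation}
and the constant in \eqref{gapT} is optimal in each dimension.
\end{thm}

\begin{pf}
Because $c(r)\to1$ as $r\to0$, \eqref{uncertainty} shows that $F>0$. If
$a_0>0$, then each $u_j$ belongs to $H^1(\bbr^d)$, and
$(1-c(r))/r^2\to\langle|\xi|^2\rangle_k/(2d)$. In this case
\eqref{uncertainty} also yields
\begin{equation}\label{heis}
d\leq\frac{4F}{d}\,\langle|\xi|^2\rangle_k .
\end{equation}
With \eqref{uncertainty} and \eqref{heis}, the sum rule \eqref{sumrule}
becomes
$$\Gamma_kF\leq\frac{4F}{d}\left(a_0\langle|\xi|^2\rangle_k
+\int\left(1-c(|h|)\right)\nu(dh)\right)=\frac{4F}{d}\,T_k .$$
Division by $F$ gives \eqref{gapT}. Since $V\geq0$, we have
$\cE(u_j)\leq\lambda_j$, and \eqref{gap} follows.

For optimality take $\Psi=|\xi|^2$ and $V=|x|^2$, on balls centered at the
origin with radius tending to infinity. Then $\Gamma_1\to2$ and $T_1\to d/2$,
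the values for the harmonic oscillator, which give equality in \eqref{gapT}.
\end{pf}

Theorem~\ref{thm3.1}, used for $d\leq2$, and Theorem~\ref{thm4.3} together
give the following bounds on the ratios.

\begin{cor}\label{cor4.4}
For every isotropic L\'evy process in $\bbr^d$ and every $k\geq1$,
$$\lambda_{k+1}\leq\left(1+\frac4d\right)\lambda_k\quad\mbox{if }d\neq2,
\qquad\quad\lambda_{k+1}\leq4\lambda_k\quad\mbox{if }d\leq2 .$$
\end{cor}

\begin{thebibliography}{99}
\small

\bibitem{Ash02} M. S. Ashbaugh, The universal eigenvalue bounds of
Payne-P\'olya-Weinberger, Hile-Protter, and H. C. Yang,
{\it Proc. Indian Acad. Sci. Math. Sci.} {\bf 112} (2002), 3--30.

\bibitem{AsBe92} M. S. Ashbaugh and R. D. Benguria, A sharp bound for the
ratio of the first two eigenvalues of Dirichlet Laplacians and extensions,
{\it Ann. of Math.} {\bf 135} (1992), 601--628.

\bibitem{BaKu06} R. Ba\~nuelos and T. Kulczycki, Eigenvalue gaps for the
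Cauchy process and a Poincar\'e inequality,
{\it J. Funct. Anal.} {\bf 234} (2006), 199--225.

\bibitem{ChZe17} H. Chen and A. Zeng, Universal inequality and upper bounds
of eigenvalues for non-integer poly-Laplacian on a bounded domain,
{\it Calc. Var. Partial Differential Equations} {\bf 56} (2017), 131.

\bibitem{ChSo05} Z.-Q. Chen and R. Song, Two-sided eigenvalue estimates for
subordinate processes in domains,
{\it J. Funct. Anal.} {\bf 226} (2005), 90--113.

\bibitem{Fra18} R. L. Frank, Eigenvalue bounds for the fractional Laplacian:
a review, arXiv:1603.09736.

\bibitem{Har07} E. M. Harrell II, Commutators, eigenvalue gaps, and mean
curvature in the theory of Schr\"odinger operators,
{\it Comm. Partial Differential Equations} {\bf 32} (2007), 401--413.

\bibitem{HaSt97} E. M. Harrell II and J. Stubbe, On trace identities and
universal eigenvalue estimates for some partial differential operators,
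{\it Trans. Amer. Math. Soc.} {\bf 349} (1997), 1797--1809.

\bibitem{HaYo09} E. M. Harrell II and S. Y{\i}ld{\i}r{\i}m Yolcu, Eigenvalue
inequalities for Klein-Gordon operators,
{\it J. Funct. Anal.} {\bf 256} (2009), 3977--3995.

\bibitem{HLS17} B. Hua, Y. Lin, and Y. Su, Payne-Polya-Weinberger,
Hile-Protter and Yang's inequalities for Dirichlet Laplace eigenvalues on
integer lattices, arXiv:1710.05799.

\bibitem{HuYa20} B. Hua and A. Yadin, Universal inequalities for Dirichlet
eigenvalues on discrete groups, arXiv:2007.13157.

\bibitem{HSZZ26} L.-H. Huang, Z. Song, Y. Zhou, and W. Zou, On the planar
Payne-P\'olya-Weinberger conjecture for ratios of consecutive Dirichlet
eigenvalues, arXiv:2611.40467.

\bibitem{KwWs26} M. Kwa\'snicki and J. Wszo{\l}a, Dirichlet--Neumann
bracketing for nonlocal operators, arXiv:2609.24892.

\bibitem{LTZ26} Y. Li, Q. Tang, and H. Zhang, The Ashbaugh--Benguria
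reciprocal-gap conjecture for Dirichlet eigenvalues, arXiv:2607.01135.

\bibitem{PPW56} L. E. Payne, G. P\'olya, and H. F. Weinberger, On the ratio
of consecutive eigenvalues, {\it J. Math. and Phys.} {\bf 35} (1956),
289--298.

\bibitem{ReSi78} M. Reed and B. Simon, {\it Methods of Modern Mathematical
Physics, IV: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{Sat99} K. Sato, {\it L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, Cambridge, 1999.

\bibitem{SoZh26} Z. Song and R. Zhang, A sharp isoperimetric bound for the
ratio of the fifth and fourth eigenvalues of Dirichlet Laplacian,
arXiv:2610.31088.

\bibitem{Tho69} C. J. Thompson, On the ratio of consecutive eigenvalues in
$N$-dimensions, {\it Stud. Appl. Math.} {\bf 48} (1969), 281--283.

\end{thebibliography}
\end{document}
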